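\documentclass[aps,prd,preprint]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\aem}{\alpha_{\rm em}}

\begin{document}

\title{Testing the Equivalence Principle for Electric Charge with Neutral Matter Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Free-fall tests with neutral matter constrain two of the three isotropic coefficients $\alpha(\bar a^{w}_{\rm eff})_{0}$ of the minimal Standard Model Extension (mSME). The third, the difference between the proton and electron coefficients, has been thought to require experiments with falling charges. We show that at leading order it is equivalent to giving every system an electric charge proportional to its energy. We find that its force on a charged particle cancels inside a conducting shield, so that the one existing estimate of its size does not apply. The coefficient instead makes an electrostatic potential act as a gravitational one, shifting the frequencies of clocks and neutral matter waves by the same fraction. This holds without any semiclassical approximation. From the measured neutrality of the neutron we obtain $\alpha(\bar a^{p}_{\rm eff})_{0}\simeq-\alpha(\bar a^{e}_{\rm eff})_{0}=(2.3\pm6.4)\times10^{14}$~GeV. To our knowledge this is the first valid limit on the third coefficient, and with it all three are individually bounded. A proposed atom interferometer would improve it by seven orders of magnitude.
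\end{abstract}

\maketitle

\section{Introduction}

The universality of free fall (UFF) is among the best verified consequences of the Einstein Equivalence Principle (EEP). Macroscopic bodies of different composition fall alike to a few parts in $10^{15}$~\cite{MICROSCOPE}, and atomic matter waves to a few parts in $10^{12}$~\cite{Asenbaum}. In the gravitational mSME~\cite{KosteleckyGravity,KTPRL,KTPRD}, such experiments probe vector coefficients $(\bar a^{w}_{\rm eff})_{\mu}$, with $w=e,p,n$, that are hidden in the absence of gravity. Hohensee and M\"uller~\cite{HM} compared clocks and matter waves in this framework, and ranked pairs of nuclides by their sensitivity to the three time components. Their analysis and the experimental limits~\cite{KTPRL,HCPM,Pihan} reach only two combinations, because a neutral body contains as many electrons as protons. Kosteleck\'y and Tasson noted that a coefficient proportional to electric charge was unconstrained, and proposed gravitational tests with electrons and ions to measure it~\cite{KTPRL,KTPRD}. Tests of UFF with charged bodies have also been proposed on more general grounds~\cite{Dittus,Santos}.

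We determine here what the missing coefficient does at leading order. It drops out of the free fall of shielded charges, but it can be measured with neutral particles in an applied voltage. This extends the analysis of Ref.~\cite{HM} to all three coefficients, and allows us to bound the third with existing data.

The argument builds on several earlier ideas. Schiff and Barnhill~\cite{SchiffBarnhill} showed that a metal enclosure cancels the weight of an electron. Holdom~\cite{Holdom} showed that mixing with a second massless vector field gives small electric charges to otherwise neutral particles. The closest work is that of Beltr\'an Jim\'enez and Maroto~\cite{BJM}. They found that a particular curvature coupling of the photon generates a current proportional to $T^{\mu0}$, of the kind conjectured by Blackett~\cite{Blackett}, and compared the induced charge with neutrality limits. They treated that charge as a source of fields only, leaving the response of matter to fields unchanged. We find that the mSME coefficient induces both an active and a passive charge. The passive one is responsible for the redshift and the neutron deflection discussed below.

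\section{Action in the Standard Model Extension\label{sec:action}}

We use Heaviside--Lorentz units with $\hbar=c=1$, signature $(-+++)$, $e>0$, and $\aem=e^{2}/4\pi$. Parentheses on indices denote symmetrization with a factor of $1/2$. We set all other mSME coefficients to zero and drop the subscript ``eff''. A particle of species $w$, with mass $m_{w}$ and charge $q_{w}$, then has the action
\be
S_{w}=\int\left[-m_{w}\,d\tau+\left(q_{w}A_{\mu}-a^{w}_{\mu}\right)dx^{\mu}\right],\label{eq:particle}
\ee
and the corresponding quantum field has the covariant derivative $\partial_{\mu}-i(q_{w}A_{\mu}-a^{w}_{\mu})$.

We take two results from Refs.~\cite{KTPRL,KTPRD}. First, in a weak field $g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$ and in harmonic coordinates,
\be
a^{w}_{\mu}=\bar a^{w}_{\mu}+\frac{\alpha}{2}\,\bar h_{\mu}{}^{\nu}\,\bar a^{w}_{\nu},\qquad
\bar h_{\mu\nu}\equiv h_{\mu\nu}-\tfrac12\eta_{\mu\nu}h^{\lambda}{}_{\lambda},\label{eq:fluct}
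\ee
where $\bar a^{w}_{\mu}$ is constant and $\alpha$ measures the nonminimal coupling to gravity. Second, Newton's third law requires that a source of mass $m$ and total coefficient $\bar a_{0}$ generate an $h_{00}$ that is rescaled by $1+2\alpha\bar a_{0}/m$. These are Eq.~(2) of Ref.~\cite{KTPRL} and the statement that follows it. Like those references, we work to first order in $\bar a_{\mu}$ and in $h_{\mu\nu}$, and neglect any separate force carried by fluctuations of the vector field.

In a theory with an action, the second result follows from the first. When the long-range fields are eliminated, one term is bilinear in the particle currents $J_{w}^{\mu}$ and the stress-energy tensor $T^{\mu\nu}$. That term fixes both the response of $a^{w}_{\mu}$ to $T^{\mu\nu}$ and the response of $h_{\mu\nu}$ to $J^{\mu}_{w}$. To the stated order, both responses are therefore generated by
\be
S=S_{\rm m}\left[q_{w}A-a^{w}\right]+\int d^{4}x\left[\frac12h_{\mu\nu}T^{\mu\nu}-\frac12\partial_{\lambda}A_{\mu}\partial^{\lambda}A^{\mu}-\frac{\partial_{\lambda}h_{\mu\nu}\partial^{\lambda}\bar h^{\mu\nu}}{64\pi G}\right],\label{eq:action}
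\ee
with $a^{w}_{\mu}$ given by Eq.~(\ref{eq:fluct}). Here $S_{\rm m}$ is the flat-space matter action, including all short-range forces, and $T^{\mu\nu}$ includes the electromagnetic field. The last two terms are the Maxwell and linearized Einstein actions in the Feynman and harmonic gauges.

As a check, we vary $\bar h_{\mu\nu}$ and find
\be
\Box h_{\mu\nu}=-16\pi G\Big[T_{\mu\nu}-\tfrac12\eta_{\mu\nu}T^{\lambda}{}_{\lambda}-\alpha\sum_{w}J^{w}_{(\mu}\bar a^{w}_{\nu)}\Big].\label{eq:einstein}
\ee
For a point source at rest, $T_{00}=m\,\delta^{3}(\vec x)$ and $J_{0}=-\delta^{3}(\vec x)$. Hence $h_{00}=2G(m+2\alpha\bar a_{0})/|\vec x|$, as required. In a Newtonian potential $\phi$, Eq.~(\ref{eq:fluct}) with $\bar h_{00}=-4\phi$ gives a particle the potential energy $(m+2\alpha\bar a_{0})\phi$, in agreement with the anomalous acceleration used in Ref.~\cite{HM}.

We now separate the part of the coefficients that follows the electric charge:
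\be
\bar a^{w}_{\mu}=\frac{q_{w}}{e}\Lambda_{\mu}+\bar r^{w}_{\mu},\qquad
\Lambda_{\mu}\equiv\tfrac12\left(\bar a^{p}_{\mu}-\bar a^{e}_{\mu}\right).\label{eq:split}
\ee
The remainders $\bar r^{p}=\bar r^{e}=\frac12\bar a^{e+p}$ and $\bar r^{n}=\bar a^{n}$, where $\bar a^{e+p}\equiv\bar a^{e}+\bar a^{p}$, are the combinations measured by neutral UFF tests. We assign $q_{w}\Lambda_{\mu}/e$ to every other charged field as well, so that a constant $\Lambda_{\mu}$ is removed from the whole of $S_{\rm m}$ by a gauge transformation. This is the pattern produced by a vector field that couples to the electric current~\cite{KTPRL,Bluhm}.

\section{QED and the Electron--Proton Difference\label{sec:qed}}

The coefficient $\Lambda_{\mu}$ enters the matter action exactly as the vector potential does, and so can be moved into the photon sector. We define
\be
\chi_{\mu}\equiv-\frac{8\pi G\alpha}{e}\Lambda_{\mu},\label{eq:chi}
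\ee
and change variables according to
\be
A_{\mu}=A'_{\mu}+\frac{\Lambda_{\mu}}{e}-\frac{\bar h_{\mu\nu}\chi^{\nu}}{16\pi G},\qquad
h_{\mu\nu}=h'_{\mu\nu}+2A'_{(\mu}\chi_{\nu)}.\label{eq:redef}
\ee
This transformation is local and invertible, with unit Jacobian. By Eq.~(\ref{eq:fluct}), the first substitution turns $q_{w}A_{\mu}-a^{w}_{\mu}$ into $q_{w}A'_{\mu}$ plus terms in $\bar r^{w}_{\mu}$ alone. No expansion in $\Lambda_{\mu}/m_{w}$ is involved. The two kinetic terms become
\begin{align}
-\frac12\partial_{\lambda}A_{\mu}\partial^{\lambda}A^{\mu}
&=-\frac12\partial_{\lambda}A'_{\mu}\partial^{\lambda}A'^{\mu}+\frac{\chi_{\nu}\,\partial_{\lambda}A'_{\mu}\,\partial^{\lambda}\bar h'^{\mu\nu}}{16\pi G}+O(\chi^{2}),\label{eq:kinA}\\
-\frac{\partial_{\lambda}h_{\mu\nu}\partial^{\lambda}\bar h^{\mu\nu}}{64\pi G}
&=-\frac{\partial_{\lambda}h'_{\mu\nu}\partial^{\lambda}\bar h'^{\mu\nu}}{64\pi G}-\frac{\chi_{\nu}\,\partial_{\lambda}A'_{\mu}\,\partial^{\lambda}\bar h'^{\mu\nu}}{16\pi G}+O(\chi^{2}).\label{eq:kinh}
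\end{align}
The mixed terms cancel in the sum. The $O(\chi^{2})$ terms are corrections of relative size $\chi^{2}/G$ to the kinetic terms. Replacing $A$ by $A'$ in the electromagnetic part of $T^{\mu\nu}$ changes the action only at second order in $h_{\mu\nu}$. Replacing $h$ by $h'$ in the $\bar r^{w}$ terms changes it only at second order in the coefficients. The one remaining contribution comes from $\frac12h_{\mu\nu}T^{\mu\nu}$, and so
\be
S[A,h;\Lambda]=S[A',h';0]+\int d^{4}x\,A'_{\mu}T^{\mu\nu}\chi_{\nu}.\label{eq:main}
\ee
This holds for all four components of $\Lambda_{\mu}$, for arbitrary velocities, and to all orders in the forces that bind matter together.

The last term of Eq.~(\ref{eq:main}) can be read in two ways. It adds the conserved current $T^{\mu\nu}\chi_{\nu}$ to the electric current, so that a system with ordinary charge $q$ and four-momentum $P^{\mu}$ has the effective charge
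\be
Q=q+\chi_{\mu}P^{\mu}.\label{eq:Q}
\ee
Since the term appears in the action, the same $Q$ governs the field that the system produces and the force that it feels. Equivalently, all matter and light propagate in the metric $\eta_{\mu\nu}+h'_{\mu\nu}+2A'_{(\mu}\chi_{\nu)}$. At this order $\Lambda_{\mu}$ has no other effect. Charged matter couples only to $A'_{\mu}$, so this is the potential that electrical instruments measure, and we write $V\equiv A'^{0}$.

From here on we consider the isotropic coefficients, with $\Lambda\equiv\Lambda_{0}$ and $\chi\equiv\chi_{0}$. A body of mass $m$ at rest then has $Q=q+\chi m$. With $G=6.709\times10^{-39}$~GeV$^{-2}$,
\be
\frac{\chi}{e}=-\frac{2G\alpha\Lambda}{\aem}=-1.839\times10^{-36}\ {\rm GeV}^{-2}\times\alpha\Lambda.\label{eq:number}
\ee

Perturbation theory in the mSME is usually restricted to $\bar a_{0}<m$~\cite{KTPRL}. That restriction is not needed for $\Lambda$, which has disappeared from $S_{\rm m}$ exactly. The expansion parameter in Eqs.~(\ref{eq:kinA}) and~(\ref{eq:kinh}) is instead
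\be
\zeta^{2}\equiv\frac{\chi^{2}}{4\pi G}=\frac{4G(\alpha\Lambda)^{2}}{\aem},\label{eq:zeta}
\ee
which is small for $|\alpha\Lambda|\ll5\times10^{17}$~GeV. In the appendix, we recover the effective charge from an exact identity for the many-body Schr\"odinger equation.

\section{Free Fall of Charged Particles\label{sec:fall}}

In the original variables, a charge $q$ appears to have an anomalous weight $2\alpha\Lambda gq/e$. Any attempt to measure it must exclude stray electric fields by enclosing the particle in a conductor. The electrons of that conductor feel the anomalous force too, and move until an electric field balances it.

We can find the net result from Eq.~(\ref{eq:main}). A slowly moving particle has the potential energy
\be
W=QV+\mu\phi,\qquad\mu\equiv m+2\alpha\bar r_{0},\label{eq:W}
\ee
where $\phi=-h'_{00}/2$, and $V$ obeys
\be
\nabla^{2}V=-\rho_{q}-\chi\rho\label{eq:poisson}
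\ee
for ordinary charge density $\rho_{q}$ and mass density $\rho$. Consider an empty, bounded cavity of any shape in an ideal conductor, with any distribution of mass and charge outside it. In equilibrium, the energy $Q_{e}V+\mu_{e}\phi$ of a conduction electron is constant on the wall. Both $V$ and $\phi$ are harmonic in the cavity, so by the maximum principle this energy is constant throughout. Eliminating $V$, and omitting a constant and the usual image force, we find
\be
W=\left(\mu-\frac{Q}{Q_{e}}\mu_{e}\right)\phi.\label{eq:Wshield}
\ee

Let the particle be an ion with $Z$ protons, $N$ neutrons, and any number of electrons, and define $M\equiv m+qm_{e}/e$. Up to electronic binding energy, $M$ is the mass of the neutral atom. To first order $Q/Q_{e}=-q/e-\chi M/e$, and Eq.~(\ref{eq:Wshield}) becomes
\be
W=\left[M\left(1+\frac{\chi m_{e}}{e}\right)+2\alpha\left(Z\bar a^{e+p}_{0}+N\bar a^{n}_{0}\right)\right]\phi.\label{eq:ion}
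\ee
The term $2\alpha\Lambda q\phi/e$ is gone. A shielded ion has the same weight as the neutral atom, whatever its charge. A shielded electron has none, which extends the result of Ref.~\cite{SchiffBarnhill} to arbitrary $\bar a^{e}_{0}$. The only trace of $\Lambda$ is the factor $\chi m_{e}/e=-9.4\times10^{-40}\,\alpha\Lambda/{\rm GeV}$, which is common to all species. Because Eq.~(\ref{eq:ion}) is the potential in the Schr\"odinger equation, the conclusion covers ion and electron interferometers~\cite{KTPRD} as well as drift tubes~\cite{Witteborn}.

Real walls have patch potentials and are compressed by their own weight~\cite{DMRT}. Neither effect restores the signal. In the primed variables the wall is conventional matter, except that the charge of each nucleus is changed by a fraction of order $10^{-36}\,\alpha\Lambda/{\rm GeV}$. The effective charge of the Earth is a source of an ordinary electrostatic field, and is shielded like any other. Removing the shield would not help either. One would then measure $q_{\oplus}+\chi M_{\oplus}$, and the Earth's ordinary charge $q_{\oplus}$ is not independently known.

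Nonconducting matter inside the cavity does produce a signal, but a small one. Suppose that its density satisfies $0\le\rho\le\rho_{\max}$, and that the cavity fits in a ball $|\vec x|\le R$. Its effective charge adds a potential $\chi u$, where $-\nabla^{2}u=\rho$ and $u=0$ on the wall. Both $u$ and $\rho_{\max}(R^{2}-|\vec x|^{2})/6-u$ are superharmonic in the cavity and nonnegative on the wall, so both are nonnegative everywhere inside. Thus
\be
|\chi u|\le|\chi|\,\frac{\rho_{\max}R^{2}}{6},\label{eq:bound}
\ee
with equality at the center of a uniformly filled sphere. Without screening, one would expect a potential difference $|2\alpha\Lambda/e|\,gR=|\chi|\rho_{\oplus}R_{\oplus}R/3$ over a height $R$, where $\rho_{\oplus}$ and $R_{\oplus}$ are the Earth's mean density and radius. The ratio is at most $\rho_{\max}R/(2\rho_{\oplus}R_{\oplus})$. For $R=1$~m, this is $1.4\times10^{-8}$ at the density of water and $1.4\times10^{-23}$ at $10^{-12}$~kg/m$^{3}$.

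Terms of second order in $h_{\mu\nu}$ are not fixed by Eq.~(\ref{eq:fluct}). On dimensional grounds they could mimic a density of order $g^{2}/4\pi G$, leaving a fraction of order $gR\sim10^{-16}$ of the unscreened signal. This last figure is only an estimate, and our limit on $\Lambda$ does not depend on it.

A recent study~\cite{Santos} writes the anomalous acceleration of a charged body as $\kappa gq/m$, and estimates $|\kappa|<2.1\times10^{-4}$~kg/C from the residual charges of the test masses in satellite and torsion balance experiments. Since $\kappa=2\alpha\Lambda/e$, this would correspond to $|\alpha\Lambda|\lesssim10^{4}$~GeV. Those test masses are enclosed by conductors, however, and the estimate assumes that the anomalous force acts on them unopposed. It therefore does not constrain $\Lambda$. Nor can the compensating field be subtracted as a background, because it is itself proportional to $\Lambda$ and gives a force with the same dependence on charge and position as the signal.

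\section{Experimental Observables\label{sec:obs}}

The effect that escapes screening is the reaction to the screened force. If the Earth pulls anomalously on a charge, then a charged electrode pulls anomalously on any mass. A neutral probe feels this pull, but not the electric force that would cancel it. By Eq.~(\ref{eq:redef}), the metric seen by matter has
\be
g_{00}=-\left[1+2(\phi+\chi V)\right],\label{eq:g00}
\ee
so that $\chi V$ acts as a gravitational potential. Every neutral particle acquires an acceleration $-\chi\vec\nabla V$, and the frequencies of two identical clocks differ by
\be
\frac{\delta f}{f_{0}}=\phi_{1}-\phi_{2}+\chi\left(V_{1}-V_{2}\right)-\frac{v_{1}^{2}-v_{2}^{2}}{2}.\label{eq:redshift}
\ee
Searches for such an electrostatic redshift go back to Kennedy and Thorndike~\cite{Kennedy,Drill}. Equation~(\ref{eq:redshift}) identifies the mSME coefficient that they test.

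The relation between clocks and matter waves is particularly simple for this signal. Consider a neutral system inside a Faraday cage, whose voltage $V_{i}(t)$ is raised and returned to zero during an interval $T$ while the fields inside remain zero. The new term in Eq.~(\ref{eq:main}) is then $-\chi\int dt\,V_{i}(t)\int d^{3}x\,T^{00}$. To first order in $\chi$, the Hamiltonian of the enclosed system is
\be
H_{i}(t)=\left[1+\chi V_{i}(t)\right]H,
\ee
where $H$ is its ordinary Hamiltonian, including rest energy and all internal interactions. These operators commute at different times, so the evolution operator is
\be
U_{i}=e^{-iH(T+\Delta t_{i})},\qquad\Delta t_{i}=\chi\int_{0}^{T}V_{i}(t)\,dt.\label{eq:U}
\ee
Whatever its state, the system has simply aged by an extra time $\Delta t_{i}$.

Two clocks of angular frequency $\omega_{0}$ in identical cages thus accumulate a phase difference $\omega_{0}\Delta t$, where $\Delta t=\Delta t_{1}-\Delta t_{2}$. If a single particle in the state $|\psi\rangle$ is instead split coherently between the cages, the interference term is
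\be
\langle\psi|U_{2}^{\dagger}U_{1}|\psi\rangle=\langle\psi|e^{-iH\Delta t}|\psi\rangle.\label{eq:overlap}
\ee
No classical trajectory has been assumed. For a slow atom in one internal state, $H$ is dominated by the rest energy, and the phase shift is
\be
\delta\varphi=-\omega_{C}\,\chi\int_{0}^{T}\left(V_{1}-V_{2}\right)dt,\label{eq:phase}
\ee
where $\omega_{C}$ is the Compton frequency. The two instruments measure the same time difference, and their phases are in the ratio $\omega_{C}/\omega_{0}$. For $^{87}$Rb and an optical clock, this is about $5\times10^{10}$. Whether an atomic gravimeter measures a redshift or only an acceleration has been disputed~\cite{Wolf,HM}. Here no force acts on the atom, as in the gravitational Aharonov--Bohm configuration of Ref.~\cite{HEHZM}.

\section{Sensitivity to the $\alpha(\bar a^{p}_{0}-\bar a^{e}_{0})$ Coefficient\label{sec:limit}}

By Eq.~(\ref{eq:Q}), any test of the neutrality of matter is a measurement of $\Lambda$. The cleanest is the deflection of free neutrons by a reversible electric field, since a neutron cannot pick up compensating charge. Its effective charge is
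\be
\frac{Q_{n}}{e}=-\frac{2Gm_{n}}{\aem}\,\alpha\Lambda=-1.728\times10^{-36}\,\frac{\alpha\Lambda}{\rm GeV}.\label{eq:Qn}
\ee

This formula can be checked without the change of variables. Charging the electrodes moves electrons from one to the other. According to Eq.~(\ref{eq:einstein}), each excess electron has an active gravitational mass $m_{e}+2\alpha\bar a^{e}_{0}$. It gives a neutron at distance $d$ the potential energy $-Gm_{n}(m_{e}+2\alpha\bar a^{e}_{0})/d$. Setting this equal to the Coulomb energy $-eQ_{n}/4\pi d$ gives
\be
\frac{Q_{n}}{e}=\frac{2Gm_{n}}{\aem}\left(\alpha\bar a^{e}_{0}+\frac{m_{e}}{2}\right).
\ee
With $\bar a^{e}_{0}=-\Lambda+\bar r^{e}_{0}$, this is Eq.~(\ref{eq:Qn}) plus the negligible gravitational pull of $m_{e}+2\alpha\bar r^{e}_{0}$. The limit below therefore needs only the static two-body force of Ref.~\cite{KTPRL}.

Baumann {\em et al.}~\cite{Baumann} measured $Q_{n}=(-0.4\pm1.1)\times10^{-21}\,e$. Assuming that the neutron has no intrinsic charge, we obtain
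\be
\alpha\Lambda=(2.3\pm6.4)\times10^{14}\ {\rm GeV},\label{eq:limit}
\ee
or $-1.0\times10^{15}~{\rm GeV}<\alpha\Lambda<1.5\times10^{15}$~GeV at $95\%$ confidence for Gaussian errors. An acoustic test on SF$_{6}$ gas reaches about $10^{-21}e$ per nucleon~\cite{Bressi}, and independently gives a limit of the same size. Throughout the allowed interval $\zeta^{2}<10^{-5}$, so the expansion of Sec.~\ref{sec:qed} is consistent. The same data give $\kappa=(0.5\pm1.4)\times10^{7}$~kg/C, and restrict the electrostatic redshift to less than $3\times10^{-30}$ per volt.

The other two combinations, $\alpha\bar a^{e+p}_{0}$ and $\alpha\bar a^{n}_{0}$, are simultaneously limited at the level of $10^{-6}$~GeV~\cite{HCPM}. A large $\Lambda$ does not weaken those limits. In a stray field it accelerates all neutral atoms alike, and for a macroscopic body it only changes the meaning of the residual charge that the experiment already controls. Equation~(\ref{eq:limit}) thus bounds the electron and proton coefficients individually:
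\be
\alpha\bar a^{p}_{0}\simeq-\alpha\bar a^{e}_{0}=(2.3\pm6.4)\times10^{14}\ {\rm GeV}.
\ee
This is about $10^{-4}$ of the Planck mass. It is far weaker than the limits on the other two combinations, because the signal is a gravitational force sourced by the few excess electrons on an electrode instead of by the whole Earth. Equation~(\ref{eq:main}) shows that, at this order, no experiment avoids the small factor in Eq.~(\ref{eq:number}).

Matter waves can do much better than the present limit. Arvanitaki {\em et al.}~\cite{Arvanitaki} designed a test of atom neutrality in which the two arms of a $^{87}$Rb interferometer lie in separate electrodes, which is the arrangement described by Eq.~(\ref{eq:phase}). They assume a potential difference of $10^{5}$~V applied for $0.7$~s, and a phase resolution of $10^{-6}$~rad. With $\omega_{C}=1.23\times10^{26}$~s$^{-1}$, these values give a sensitivity of $1.2\times10^{-37}$ per volt to $\chi$, or $6\times10^{7}$~GeV to $\alpha\Lambda$. The signal is proportional to the whole mass of the atom. It does not suffer from the similarity between nuclides that suppresses UFF signals~\cite{HM}, and it requires only one species.

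For the spatial components, Eq.~(\ref{eq:Q}) replaces $\chi$ by $\chi_{0}+\vec v\cdot\vec\chi$, where $\vec v$ is the velocity of the laboratory in the Sun-centered frame. The Earth's orbital speed of $10^{-4}$ would let such an interferometer probe the two components of $\alpha\vec\Lambda$ in the ecliptic at about $10^{12}$~GeV, through an annual modulation. We do not obtain a limit on $\vec\Lambda$ from existing data.

\section{Conclusion}

At leading order in the gravitational mSME, a coefficient $\bar a_{\mu}$ proportional to electric charge is equivalent to an electric charge proportional to energy. Free-fall experiments on shielded charges consequently measure the same two isotropic combinations as experiments on neutral atoms. The third combination appears as a redshift in an electrostatic potential, which is common to clocks and matter waves in any quantum state. Neutron data limit it to about $10^{15}$~GeV, and this closes the last open direction among the three coefficients $\alpha\bar a^{w}_{0}$. Terms beyond leading order depend on the mechanism of Lorentz symmetry breaking, and may give further constraints in specific models. Neutral-atom interferometers can measure all three coefficients: two by comparing nuclides, and the third by applying a voltage.

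\appendix
\section{Equivalence of the Many-Body Schr\"odinger Equations}

The screening in Sec.~\ref{sec:fall} involves many interacting electrons, and Eq.~(\ref{eq:limit}) allows values of $\Lambda$ far greater than any particle mass. It is therefore useful to derive the effective charge in a way that treats the apparatus quantum mechanically and makes no expansion in $\Lambda/m$.

Write $\bar a_{i}$ and $\bar r_{i}$ for the time components of the coefficients of particle $i$. By Eqs.~(\ref{eq:particle}) and~(\ref{eq:fluct}), its potential energy at rest is
\be
q_{i}A^{0}-\tfrac12m_{i}h_{00}-\tfrac12\alpha\bar a_{i}\bar h_{00}+\bar a_{i}.
\ee
The last term sums to a conserved quantity and is removed by a phase. At a distance $d_{ij}$, particle $j$ produces $A^{0}=q_{j}/4\pi d_{ij}$ and $h_{00}=2G(m_{j}+2\alpha\bar a_{j})/d_{ij}$, while $\bar h_{00}=4Gm_{j}/d_{ij}$ to the order needed. The leading-order Hamiltonian for all particles in the probe, the shield, and the Earth is then
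\be
H=\sum_{i}\frac{p_{i}^{2}}{2m_{i}}+H_{\rm s}+\sum_{i<j}\frac{C_{ij}}{d_{ij}},\qquad
C_{ij}=\frac{q_{i}q_{j}}{4\pi}-Gm_{i}m_{j}-2G\alpha\left(\bar a_{i}m_{j}+\bar a_{j}m_{i}\right),\label{eq:H}
\ee
where $H_{\rm s}$ contains the short-range forces. The $\bar a$ terms are those of Eq.~(3) in Ref.~\cite{KTPRL}.

We insert $\bar a_{i}=q_{i}\Lambda/e+\bar r_{i}$. By Eq.~(\ref{eq:chi}), the terms containing $\Lambda$ are $\chi(q_{i}m_{j}+q_{j}m_{i})/4\pi$. Completing the square gives
\be
C_{ij}=\frac{(q_{i}+\chi m_{i})(q_{j}+\chi m_{j})}{4\pi}-G(1+\zeta^{2})\,m_{i}m_{j}-2G\alpha\left(\bar r_{i}m_{j}+\bar r_{j}m_{i}\right).\label{eq:square}
\ee
This is an exact rewriting of Eq.~(\ref{eq:H}). The Hamiltonian with $\Lambda\neq0$ is the same operator as a Hamiltonian with $\Lambda=0$, charges $Q_{i}=q_{i}+\chi m_{i}$, Newton constant $G(1+\zeta^{2})$, and the products $G\alpha\bar r_{i}$ held fixed. The two have the same spectrum, thermal states, and propagator, and so predict the same result for every experiment on these particles. The shift of $G$ is absorbed in its measured value, which leaves the effective charges as the only signature of $\Lambda$. In this nonrelativistic form the effective charge follows the masses of the constituents. Equation~(\ref{eq:main}) supplies the contribution of their internal energy, and with it the redshift of clocks.

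\end{document}
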